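\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[text={500pt,660pt},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Tx}{\mathbf T_\xi}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\bN}{\mathbf N}
\newcommand{\ind}{\mathbf 1}
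\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Local limit theorems for additive functionals]
{Local limit theorems for general additive functionals
of conditioned Bienaym\'e-Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a large class of additive functionals of conditioned
Bienaym\'e-Galton-Watson trees, we prove that convergence in distribution
under a regularly varying normalization implies a local limit theorem, and
that a non-degenerate limit always has a smooth density. The offspring
distribution is only assumed to be critical and attracted to a stable law.
The class contains all toll functions of the size and height, and the result
holds in any dimension and in every regime. We deduce smooth joint densities
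for functionals of the stable L\'evy tree, local limit theorems for the total
path length and the Wiener index, and the scaling limit of trees for which
these quantities are prescribed.
\end{abstract}

\maketitle

\section{Introduction}

The cost of a recursive algorithm, the imbalance of a phylogeny and many
topological indices of molecules are computed from additive functionals of a
tree. The limit laws of such functionals on large random trees are known in
great generality. This paper is about their individual probabilities: how
likely is a large tree to have a given path length or Wiener index, and what
does it look like when it does?

For a finite rooted ordered tree $\bt$, we write $|\bt|$ for its number of
vertices, $\h(\bt)$ for its height, $\bt_w$ for the fringe subtree formed by
the vertex $w$ and its descendants, and $\bt_1,\dots,\bt_k$ for the fringe
subtrees at the children of the root. The additive functional with toll
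function $f$ is
\begin{equation}\label{eq:F}
F(\bt)=\sum_{w\in\bt}f(\bt_w).
\end{equation}
The total path length $L$, which is the sum of the distances to the root, has
toll $|\bt|-1$. The Wiener index, which is the sum of the distances over all
unordered pairs of vertices, is a combination of two additive functionals:
\begin{equation}\label{eq:W}
W(\bt)=\sum_{w\in\bt}|\bt_w|\,(|\bt|-|\bt_w|).
\end{equation}

Let $\tau^n$ be a Bienaym\'e-Galton-Watson (BGW) tree conditioned to have $n$
vertices. For small tolls (the local regime), $F(\tau^n)$ is asymptotically
Gaussian, see Janson \cite{J16} and Ralaivaosaona, \v Sileikis and Wagner
\cite{RSW}. For large tolls (the global regime), the limit is a functional of
a continuum tree. This goes back to Aldous \cite{Al} and Tak\'acs \cite{Ta}
for $L$ and to Janson \cite{J03} for $W$. It was extended to powers of the
size by Fill and Kapur \cite{FK} and Delmas, Dhersin and Sciauveau \cite{DDS},
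and to general tolls and stable offspring distributions by Abraham, Delmas and
Nassif \cite{ADN}. For finite variance, the intermediate powers of the size
are treated by Fill and Janson \cite{FJ} and Fill, Janson and Wagner
\cite{FJW}.

These theorems only concern windows as wide as the fluctuations, that is, of
order $n^{5/2}$ for the Wiener index of a uniform labelled tree. Much less is
known on a finer scale. In the local regime, singularity analysis gives local
limit theorems for pattern counts under exponential moments, see \cite{Dr}. In
the global regime, the local theorems that we know of concern the area under a
random walk excursion. They are due to Tak\'acs \cite{Ta} for the simple walk,
which covers $L$ for uniform plane trees, and to Denisov, Kolb and Wachtel
\cite{DKW} for walks with finite variance. We are not aware of a local theorem
for $L$ with a general offspring distribution, nor of one for $W$ in any BGW
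model.

Throughout the paper, the offspring distribution $\xi$ satisfies $\E[\xi]=1$
and $\P(\xi=0)>0$, and it is attracted to a stable law with index
$\gamma\in(1,2]$. Thus there is a sequence $(b_n)$, regularly varying with
index $1/\gamma$, such that for independent copies $\xi_i$ of $\xi$ the
variable $b_n^{-1}(\xi_1+\dots+\xi_n-n)$ converges in distribution to a
variable with Laplace transform $\exp(\kappa\lambda^\gamma)$, where
$\kappa>0$. We denote by $\lambda_0$ the greatest common divisor of the
support of $\xi$, and by $\Tx$ the set of finite trees whose outdegrees all
lie in this support. Limits in $n$ are taken along the set $\Delta$ of sizes
of these trees. Here is the simplest form of our main result; the general form
is Theorem \ref{thm:general}.

\begin{thm}\label{thm:main}
Let $f$ be a real toll function such that $f(\bt)$ depends only on $\h(\bt)$
and on the sequence $(|\bt_1|,\dots,|\bt_k|)$. Assume that
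$(F(\tau^n)-c_n)/s_n$ converges in distribution to a non-constant variable
$Y$, where $(s_n)$ is positive and regularly varying with index $a>0$. Let
$\Lambda$ be the closed subgroup of $\R$ generated by the differences
$F(\bt)-F(\bt')$ with $\bt,\bt'\in\Tx$ of the same size.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The variable $Y$ has a density $p$ of class $C^\infty$, and
$|\E[\e^{\ii uY}]|\le C\exp(-c|u|^{1/a})$ for some $C,c>0$.
\item If $\Lambda=\rho\Z$ with $\rho>0$, then uniformly for $x$ in the coset
of $\Lambda$ that carries $F(\tau^n)$,
\[
\frac{s_n}{\rho}\,\P\big(F(\tau^n)=x\big)
=p\Big(\frac{x-c_n}{s_n}\Big)+o(1).
\]
\item Otherwise $\Lambda=\R$, and for every $\rho>0$, uniformly for $x\in\R$,
\[
\frac{s_n}{\rho}\,\P\big(F(\tau^n)\in[x,x+\rho]\big)
=p\Big(\frac{x-c_n}{s_n}\Big)+o(1).
\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
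\item No regularity, sign or moment condition is put on $f$, and the regime
plays no role. Theorem \ref{thm:main} is thus the analogue for trees of the
theorems of Gnedenko (see \cite{IL}) and Stone \cite{St} for sums of
independent variables.
\item It applies to the real powers of the size in \cite{FK,FJ}, to the shape
functional $\sum_w\log|\bt_w|$ in \cite{FJW}, to the Sackin and Colless
indices of binary trees in \cite{BFJ}, and to the difference of the left and
right path lengths in \cite{J06}. For $f(\bt)=\log|\bt|$, and for
$f(\bt)=|\bt|^\alpha$ with $\alpha\notin\N$, Lemma \ref{lem:swap} gives
$\Lambda=\R$. When $a<1$, the density is an entire function.
\item Theorem \ref{thm:general} allows vector tolls, whose coordinates may lie
in different regimes. It also allows the toll to depend on a finite label
computed from the leaves to the root, as is needed for fringe subtree counts
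or the independence number.
\item Some restriction on $f$ is needed, because every function of $\bt$ can
be written in the form \eqref{eq:F}. Some restriction on $s_n$ is needed too.
For uniform plane trees and $f(\bt)=4^{|\bt|}\ind_{\{|\bt_1|=1\}}$, the limit
of $4^{-n}F(\tau^n)$ is carried by the Cantor set of sums
$\sum_i\eps_i4^{-i}$ with $\eps_i\in\{0,1\}$.
\item The weak limit is an input of the theorem, and we give no rate of
convergence. Tolls that depend on the number of leaves, as in \cite{LW}, are
not covered unless this number is a function of the size.
\end{enumerate}
\end{remark}

Let $\cT$ be the stable L\'evy tree with unit mass and branching mechanism
$\kappa\lambda^\gamma$, which is the limit of $(b_n/n)\tau^n$. Let $\ell$ be
its length measure, $\cT_y$ the subtree above $y$ and $\m(\cT_y)$ the mass of
this subtree. In \cite{ADN}, the variable
\[
Z(\alpha,\beta)=\int_\cT\m(\cT_y)^\alpha\,\h(\cT_y)^\beta\,\ell(\dd y)
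\]
is shown to be finite exactly when $\gamma\alpha+(\gamma-1)\beta>1$, and is
then the limit of the functional with toll $|\bt|^\alpha\h(\bt)^\beta$. We
obtain the local and joint version of this result in the same range.

\begin{thm}\label{thm:mh}
Let $(\alpha_i,\beta_i)$, $1\le i\le d$, be distinct pairs with
$\gamma\alpha_i+(\gamma-1)\beta_i>1$. The vector
$(Z(\alpha_i,\beta_i))_{i\le d}$ has a density $p$ of class $C^\infty$ on
$\R^d$.

Assume moreover that $b_n/n^{1/\gamma}$ is bounded away from $0$ and $\infty$,
or that $\alpha_i\ge1$ and $\beta_i\ge0$ for all $i$. Then the functionals
with tolls $|\bt|^{\alpha_i}\h(\bt)^{\beta_i}\ind_{\{|\bt|>1\}}$ satisfy the
joint local limit theorem \eqref{eq:llt}, with density $p$, no centering, and
scales $n^{1+\alpha_i+\beta_i}/b_n^{1+\beta_i}$.
\end{thm}

The Wiener index needs an additional argument, because the coefficients in
\eqref{eq:W} and the lattice of its values depend on $n$.

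\begin{corollary}\label{cor:LW}
The variables $Z(1,0)$ and $Z(1,0)-Z(2,0)$ have densities $p_L$ and $p_W$ of
class $C^\infty$. Set $\rho_n=\lambda_0\gcd(n-\lambda_0,2)$. Then
$L(\tau^n)\in\lambda_0\Z$ and $W(\tau^n)\in\rho_n\Z$, and
\begin{align*}
\sup_{x\in\lambda_0\Z}\Big|\frac{n^2}{\lambda_0b_n}\P\big(L(\tau^n)=x\big)
-p_L\Big(\frac{b_nx}{n^2}\Big)\Big|&\longrightarrow0,\\
\sup_{x\in\rho_n\Z}\Big|\frac{n^3}{\rho_nb_n}\P\big(W(\tau^n)=x\big)
-p_W\Big(\frac{b_nx}{n^3}\Big)\Big|&\longrightarrow0.
\end{align*}
\end{corollary}

For instance, take $\xi$ Poisson and $b_n=\sqrt n$. The number of labelled
trees on $n$ vertices with Wiener index $x\in\rho_n\Z$ is
\[
\rho_n\,n^{n-9/2}\big(p_W(x/n^{5/2})+o(1)\big),
\]
where $\rho_n=1$ for even $n$ and $\rho_n=2$ for odd $n$. Two independent
uniform labelled trees therefore have the same Wiener index with probability
asymptotic to $\rho_nn^{-5/2}\int p_W^2$.

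The local limit theorem also holds jointly with the tree. This allows one to
condition on the exact value of the functional, see Theorem \ref{thm:cond} for
the general statement.

\begin{corollary}\label{cor:cond}
Let $x_n\in\rho_n\Z$ satisfy $b_nx_n/n^3\to y$ with $p_W(y)>0$. Conditionally
on $W(\tau^n)=x_n$, the tree $(b_n/n)\tau^n$ converges in distribution for the
Gromov-Hausdorff-Prokhorov topology. The limit law is continuous in $y$, and
it is a version of the law of $\cT$ given $Z(1,0)-Z(2,0)=y$. The corresponding
statement holds for $L$.
\end{corollary}

Finally, the discrete derivatives of the point probabilities converge as well,
which has the following consequence.

\begin{proposition}\label{prop:lc}
Let $\gamma=2$ and $\eps>0$. For $n$ large enough, the sequence
$\P(L(\tau^n)=x)$, $x\in\lambda_0\Z$, is positive and strictly log-concave on
the range $\eps\le b_nx/n^2\le1/\eps$.
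\end{proposition}

For uniform plane trees this sequence counts Dyck paths by area, and Stanton
\cite{Sta} conjectured that it is unimodal. Proposition \ref{prop:lc} gives
unimodality on a range containing all but an arbitrarily small proportion of
the paths. It says nothing about the two tails.

The proofs rest on an estimate of the characteristic function at every
frequency. Except with probability $C\e^{-cn/k}$, the tree $\tau^n$ contains
at least $cn/k$ disjoint fringe subtrees of size about $k$. These can be
resampled independently without changing the tolls of their ancestors. We
choose $k$ so that $s_k$ is the inverse of the frequency. The weak limit
theorem, applied at size $k$, then shows that each subtree damps the
characteristic function by a fixed factor. The height and the labels must be
preserved by the resampling, and the delicate point is that enough randomness
remains (Lemma \ref{lem:one}). The idea of smoothing with conditionally
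independent subproblems on many scales comes from the local limit theorem for
Quicksort of Bollob\'as, Fill and Riordan \cite{BFR}. Earlier, Fill and Janson
\cite{FJ00} had derived the decay of the limiting Quicksort characteristic
function from its recursion.

Section \ref{sec:def} introduces the class of toll functions. Section
\ref{sec:bgw} recalls what we need on BGW and stable trees, and counts
disjoint fringe subtrees. The estimates on characteristic functions are in
Section \ref{sec:tech}, and the general theorems in Section \ref{sec:llt}.
Section \ref{sec:mh} treats the functionals of the mass and height, the path
length and the Wiener index.

\section{Definitions and notations}\label{sec:def}

The letters $C$ and $c$ stand for positive constants that may change from line
to line. We use the uniform convergence theorem, Potter's bounds and
Karamata's theorem for regularly varying sequences, see
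\cite[Chapter 1]{BGT}.

\subsection{Discrete trees and admissible tolls}
All discrete trees belong to $\Tx$. This set is stable under replacing a
fringe subtree by another element of $\Tx$. We fix $D\ge2$ with
$\P(\xi=D)>0$.

A \emph{label} is a map $q$ from $\Tx$ to a finite set $Q$ such that $q(\bt)$
is a function of
\[
\chi(\bt)=\big((|\bt_i|,q(\bt_i))\big)_{1\le i\le k}.
\]
Given a label, a toll $f\colon\Tx\to\R^d$ is \emph{admissible} if $f(\bt)$ is
a function of $(\chi(\bt),\h(\bt))$. The tolls of Theorem \ref{thm:main} are
those that are admissible for the constant label. To count fringe subtrees of
size at most $r$, let $q(\bt)=\bt$ if $|\bt|\le r$ and $q(\bt)=*$ otherwise.
The independence number has toll $f=q$, where $q(\bt)=\prod_i(1-q(\bt_i))$.

We fix a label and an admissible toll, and we define the \emph{state} of a
tree by
\[
\Sigma(\bt)=(|\bt|,q(\bt),\h(\bt)).
\]

\begin{lemma}\label{lem:sub}
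Let $\bt'$ be obtained from $\bt$ by replacing $\bt_w$ with a tree $\bs$ of
the same size and label. Assume that $\h(\bs)=\h(\bt_w)$, or that $w$ has a
sibling $w'$ with $\h(\bt_{w'})\ge\h(\bs)\vee\h(\bt_w)$. Then
$\Sigma(\bt')=\Sigma(\bt)$ and $F(\bt')-F(\bt)=F(\bs)-F(\bt_w)$.
\end{lemma}

\begin{proof}
In both cases, $\chi$ and $\h$ are unchanged at the parent of $w$. By
induction they are unchanged at every strict ancestor of $w$. The states and
tolls of these ancestors are therefore unchanged.
\end{proof}

Let $\Lambda$ be the closed subgroup of $\R^d$ generated by the differences
$F(\bs)-F(\bs')$, where $\bs$ and $\bs'$ have the same size and label. Each of
these differences is also attained by two trees with the same state. Indeed,
put $\bs$ or $\bs'$ above a new root, next to a fixed tall tree and $D-2$
leaves, and apply Lemma \ref{lem:sub}.

For $H\in[0,\infty]$, a complex function $G$ on trees is \emph{$H$-blind} if
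it does not change when a fringe subtree of height at most $H$ is replaced by
a tree with the same state. By Lemma \ref{lem:sub}, every function of the
state is $\infty$-blind.

\subsection{Closed subgroups of $\R^d$}\label{sec:groups}
Set
\[
\Lambda^\perp=\{\theta\in\R^d\colon\ip\theta x\in2\pi\Z
\text{ for all }x\in\Lambda\},
\]
and suppose that this group is discrete. Then
$\Lambda=M(\R^{d'}\times\Z^{d-d'})$ for some $d'\le d$ and some invertible
matrix $M$. Let $m_\Lambda$ be $|\det M|$ times the image under $M$ of the
product of Lebesgue and counting measures. The set
\[
\cD=(M^{\mathsf T})^{-1}\big(\R^{d'}\times[-\pi,\pi]^{d-d'}\big)
\]
is a closed neighbourhood of $0$ that meets $\Lambda^\perp$ only at $0$. A
continuous integrable function $g$ on $\Lambda$ is \emph{band-limited} if
$\hat g(\theta)=\int g(x)\e^{-\ii\ip\theta x}m_\Lambda(\dd x)$ has compact
support in $\cD$. In that case
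\begin{equation}\label{eq:inv}
g(x)=(2\pi)^{-d}\int_\cD\hat g(\theta)\e^{\ii\ip\theta x}\,\dd\theta,
\qquad x\in\Lambda.
\end{equation}

Every real continuous $g$ with compact support lies between two band-limited
functions $g_-\le g_+$ with $m_\Lambda(g_+-g_-)$ arbitrarily small. To see
this classical fact, take a Schwartz probability density $\varpi$ on $\R^{d'}$
with compactly supported Fourier transform, and convolve in the continuous
coordinates. Let $\varpi_\delta=\delta^{-d'}\varpi(\cdot/\delta)$ and
$g_0(x)=(1+|x|)^{-2d}$. Then $|g-g*\varpi_\delta|\le o(1)g_0$ as $\delta\to0$,
and $g_0\le C\,g_0*\varpi$.

\subsection{Gromov-Hausdorff-Prokhorov topology}
Let $(\T,d_{\mathrm{GHP}})$ be the Polish space of compact rooted real trees
with a finite measure, as in \cite[Section 2.4]{ADN}. For $r>0$, the element
$r\bt$ of $\T$ has edges of length $r$ and the uniform probability on the
vertices. If disjoint subtrees of height at most $\eta$ are collapsed onto
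their roots, together with their mass, a tree moves by at most $\eta$ for
$d_{\mathrm{GHP}}$. Let $\|G\|_{\mathrm{BL}}$ be the sum of the supremum and
Lipschitz norms of $G$. The distance
$d_{\mathrm{BL}}(\mu,\nu)=\sup\{|\mu(G)-\nu(G)|\colon\|G\|_{\mathrm{BL}}\le1\}$
is complete on the finite nonnegative measures on $\T$ and metrizes weak
convergence, see \cite[Chapter 8]{Bo}.

\section{Bienaym\'e-Galton-Watson trees and stable L\'evy trees}
\label{sec:bgw}

\subsection{Fringe subtrees of conditioned trees}
Let $\tau$ be the unconditioned tree. The Otter-Dwass formula
\cite[Chapter 6]{Pi} and Gnedenko's theorem \cite[Theorem 4.2.1]{IL} give
\begin{equation}\label{eq:OD}
n\,\P(|\tau|=n)=\P\Big(\sum_{i\le n}\xi_i=n-1\Big)\sim\frac{C}{b_n},
\qquad
\sup_x\P\Big(\sum_{i\le n}\xi_i=x\Big)\le\frac C{b_n}.
\end{equation}
The first estimate holds along $1+\lambda_0\N$, which differs from $\Delta$ by
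a finite set.

Consider a rule that selects disjoint fringe subtrees in a tree. We call it
\emph{size-based} if the selected roots do not change when the selected
subtrees are replaced by trees of the same sizes. Apply such a rule to
$\tau^n$, and condition on the selected roots, the rest of the tree and the
selected sizes $j_1,\dots,j_N$. The selected subtrees are then independent and
distributed as $\tau^{j_1},\dots,\tau^{j_N}$, because $\P(\tau=\bt)$ is a
product over the vertices of $\bt$.

The following two rules are size-based. For $2k\le n$, select the vertices $w$
with $k\le|\tau^n_w|<2k$ whose parent carries a subtree of size at least $2k$,
and let $N_k$ be their number. For $j\in\Delta$, select the vertices $w$ with
$|\tau^n_w|=j$, and let $N'_j$ be their number.

\begin{lemma}\label{lem:many}
There are $k_0,C,c$ such that
\[
\P(N_k\le cn/k)\le C\e^{-cn/k}
\qquad\text{for }n\in\Delta\text{ and }k_0\le k\le n/2.
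\]
For each $j\in\Delta$, there are $C_j,c_j>0$ such that
$\P(N'_j\le c_jn)\le C_j\e^{-c_jn}$ for all $n\in\Delta$.
\end{lemma}

\begin{proof}
Code a tree by the word of its outdegrees in depth-first order. The infinite
word $\xi_1\xi_2\dots$ is a concatenation of the codes of independent copies
of $\tau$. By \eqref{eq:OD}, $\P(|\tau|\ge k)$ is regularly varying with index
$-1/\gamma$. Hence the first copy of size at least $k$ has size less than $2k$
with probability tending to $1-2^{-1/\gamma}>1/4$. By Karamata's theorem, the
total size of the preceding copies has mean
\[
\frac{\E[|\tau|;\,|\tau|<k]}{\P(|\tau|\ge k)}\le Ck.
\]
So there is an integer $K$ such that, for $k\ge k_0$, a block of $Kk$ letters
is \emph{good} with probability at least $1/8$, where good means that it has a
factor coding a tree with size in $[k,2k)$. The first $\lfloor n/2\rfloor$
letters contain $r=\lfloor n/(2Kk)\rfloor$ disjoint blocks. By Chernoff's
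bound, fewer than $r/16$ of them are good with probability at most
$\e^{-r/64}$.

Now condition on $\xi_1+\dots+\xi_n=n-1$. By \eqref{eq:OD}, this multiplies
the probability of an event depending on the first $\lfloor n/2\rfloor$
letters by at most $Cb_n/b_{\lceil n/2\rceil}$, which is bounded. By the cycle
lemma \cite[Chapter 6]{Pi}, exactly one cyclic shift of $\xi_1\dots\xi_n$
codes a tree, and this tree is distributed as $\tau^n$. No code is a proper
prefix of another. Therefore a factor that codes a tree is the code of the
fringe subtree starting at its first letter, and the good blocks provide
disjoint fringe subtrees with sizes in $[k,2k)$.

Each of these lies in a subtree counted by $N_k$. Two of them cannot lie in
the same one, since their total size is at least $2k$. Thus $N_k$ is at least
the number of good blocks. This proves the first bound, which is trivial when
$n/k$ is bounded. For the second bound, use blocks of $j$ letters, each of
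which codes a tree with probability $\P(|\tau|=j)>0$.
\end{proof}

\subsection{Stable L\'evy trees}\label{sec:stable}
Set $T^n=(b_n/n)\tau^n$. By Duquesne's theorem \cite{Du}, $T^n$ converges in
distribution to $\cT$ in $\T$. The law of $\h(\cT)$ has unbounded support, see
\cite{DW}. The sequence $n/b_n$ is regularly varying with positive index, so
\begin{align}
\lim_{K\to\infty}\limsup_{n\to\infty}\ \max_{j\le n}
\P\big(\h(\tau^j)>Kn/b_n\big)&=0,\label{eq:h1}\\
\liminf_{n\to\infty}\ \min_{\delta n\le j\le n}
\P\big(\h(\tau^j)\ge Kn/b_n\big)&>0
\qquad\text{for all }K>0,\ \delta\in(0,1).\label{eq:h2}
\end{align}
Here and below, the size $j$ of a conditioned tree ranges over $\Delta$.

Let $\bN$ be the excursion measure of the stable tree. Under $\bN$, the mass
has a density proportional to $x^{-1-1/\gamma}$. Given that the mass is $x$,
the tree is distributed as $\cT$ with masses multiplied by $x$ and distances
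by $x^{1-1/\gamma}$. We shall use the branching property
\cite[Theorem 4.2]{DLG}: under $\bN[\,\cdot\mid\h>1]$, given the part of the
tree below level $1$, the subtrees above this level form a Poisson point
measure with intensity $\mathcal L(\dd y)\,\bN[\dd T']$. Here $\mathcal L$ is
the local time measure at level $1$, which is finite and nonzero.

\section{Technical lemmas}\label{sec:tech}

In this section and the next, $f$ is an admissible toll with values in $\R^d$,
and we assume the following.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} The vector $Y_n=S_n^{-1}(F(\tau^n)-c_n)$ converges in
distribution to $Y$. The matrix $S_n$ is diagonal with positive entries, and
its $i$-th entry is regularly varying with index $a_i>0$.
\item\label{H2} If $u\in\R^d\setminus\{0\}$ and all the coordinates $i$ with
$u_i\ne0$ have the same index $a_i$, then the support of the law of $\ip uY$
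has more than $\operatorname{Card}(Q)$ points.
\end{enumerate}
For the constant label and distinct indices, \ref{H2} only asks that no
coordinate of $Y$ be constant. Let $x^A$ be the diagonal matrix with entries
$x^{a_i}$, so that $S_jS_n^{-1}\to x^A$ when $j/n\to x>0$. Set
\[
\psi_n(\theta)=\E\Big|\E\big[\e^{\ii\ip\theta{F(\tau^n)}}\,\big|\,
\Sigma(\tau^n)\big]\Big|,\qquad\theta\in\R^d.
\]
This is a continuous function of $\theta$, and it equals $1$ on
$\Lambda^\perp$.

\begin{lemma}\label{lem:smooth}
Let $G$ be $H$-blind with $|G|\le1$. Let $j_1,\dots,j_N$ be the sizes selected
in $\tau^n$ by a size-based rule. Then
\begin{equation}\label{eq:smooth}
\big|\E\big[G(\tau^n)\e^{\ii\ip\theta{F(\tau^n)}}\big]\big|
\le\E\Big[\prod_{l=1}^N\pi_{j_l}\Big],
\qquad
\pi_j=1\wedge\Big(\psi_j(\theta)+\P\big(\h(\tau^j)>H\big)\Big).
\end{equation}
In particular, $\psi_n(\theta)\le\E[\prod_l\psi_{j_l}(\theta)]$.
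\end{lemma}

\begin{proof}
Condition on the selected roots, the rest of the tree and the states of the
selected subtrees. Reveal also the selected subtrees of height greater than
$H$. The other selected subtrees remain independent, and $G(\tau^n)$ is
determined. By Lemma \ref{lem:sub}, $F(\tau^n)$ is a known vector plus the sum
of the values of $F$ on these subtrees. The modulus of the conditional
expectation is therefore at most a product with one factor for each selected
subtree, the factor being $1$ for a revealed one. Given the sizes, these
factors are independent, and the $l$-th has mean at most $\pi_{j_l}$. This
proves \eqref{eq:smooth}.

For the last claim, take $H=\infty$ and let $G$ be the conjugate phase of the
conditional expectation in the definition of $\psi_n(\theta)$.
\end{proof}

The next lemma shows that knowing the state does not remove the fluctuations
on the scale $S_n$.

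\begin{lemma}\label{lem:one}
For every compact set $\cK\subset\R^d\setminus\{0\}$, we have
\[
\limsup_{n\to\infty}\ \sup_{u\in\cK}\psi_n(S_n^{-1}u)<1.
\]
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, we then have $u_n\to u\ne0$ and
$\psi_n(\theta_n)\to1$, where $\theta_n=S_n^{-1}u_n$. By Lemma \ref{lem:many},
fix $\delta\in(0,1/4)$ such that $\P(N_k\ge2)\ge1/2$ whenever
$k_0\le k\le2\delta n$. Let $\eps\in(0,\delta)$.

\medskip\noindent
\textbf{Step 1: we pass to a smaller tree.} Lemma \ref{lem:smooth} with
$k=\lceil\eps n\rceil$ gives, for large $n$,
\[
1-\psi_n(\theta_n)\ge\tfrac12\min_{k\le j<2k}\big(1-\psi_j(\theta_n)\big).
\]
So there are $m=m_n\in\Delta\cap[k,2k)$ with $\psi_m(\theta_n)\to1$.

\medskip\noindent
\textbf{Step 2: we remove the conditioning on the height.} Set
$J=\Delta\cap[\delta m,m]$. With probability at least $1/2$, the tree $\tau^m$
has two disjoint fringe subtrees of size at least $\delta m$. The vertices
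carrying a subtree of size at least $\delta m$ then form a tree that branches.
Let $w$ and $w'$ be the first two children, in this tree, of its branching
point closest to the root. Selecting $w$ and $w'$ when they exist is a
size-based rule.

Fix $K>0$ and set $R=Km/b_m$. Let $\mathcal E$ be the event that $w$ and $w'$
exist and that $\h(\tau^m_w)\le R\le\h(\tau^m_{w'})$. Let $\mathcal G$ be the
$\sigma$-field that reveals whether $\mathcal E$ holds, and also:
\begin{itemize}[leftmargin=*]
\item outside $\mathcal E$, the whole tree;
\item on $\mathcal E$, the vertex $w$, the tree outside $\tau^m_w$, and the
size and label of $\tau^m_w$.
\end{itemize}
By the second case of Lemma \ref{lem:sub}, $\Sigma(\tau^m)$ is
$\mathcal G$-measurable, and so is
$(F(\tau^m)-F(\tau^m_w))\ind_{\mathcal E}$. On an atom of $\mathcal G$
contained in $\mathcal E$, the subtree $\tau^m_w$ is distributed as $\tau^j$
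conditioned on an event
\[
B_{j,\mathsf q}=\{q(\tau^j)=\mathsf q,\ \h(\tau^j)\le R\},
\qquad j\in J,\ \mathsf q\in Q.
\]
Jensen's inequality gives
$\psi_m(\theta)\le\E|\E[\e^{\ii\ip\theta{F(\tau^m)}}\mid\mathcal G]|$. The
subtrees at $w$ and $w'$ are independent given their sizes, so we obtain
\begin{equation}\label{eq:screen}
1-\psi_m(\theta)\ge\frac12\,\min_{j'\in J}\P\big(\h(\tau^{j'})\ge R\big)\,
\min_{j\in J}\sum_{\mathsf q\in Q}\Big(\P(B_{j,\mathsf q})-
\big|\E\big[\e^{\ii\ip\theta{F(\tau^j)}};B_{j,\mathsf q}\big]\big|\Big).
\end{equation}
Set
\[
\varphi_j(\theta)=\sum_{\mathsf q\in Q}
\big|\E\big[\e^{\ii\ip\theta{F(\tau^j)}};\,q(\tau^j)=\mathsf q\big]\big|.
\]
The sum in \eqref{eq:screen} is at least
$1-\varphi_j(\theta)-2\P(\h(\tau^j)>R)$. The first minimum is bounded away
from $0$ by \eqref{eq:h2}. Take $\theta=\theta_n$, let $n\to\infty$, and then
let $K\to\infty$ using \eqref{eq:h1}. We get
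$\max_{j\in J}\varphi_j(\theta_n)\to1$.

\medskip\noindent
\textbf{Step 3: we conclude.} Let $j_n$ attain this maximum. Along a further
subsequence, $j_n/n$ converges to some $x\in[\delta\eps,2\eps]$, and
$(Y_{j_n},q(\tau^{j_n}))$ converges in distribution to a pair $(Y,q_\infty)$.
Since $S_{j_n}\theta_n\to x^Au$, we get
\[
\sum_{\mathsf q\in Q}
\big|\E\big[\e^{\ii\ip{x^Au}Y};\,q_\infty=\mathsf q\big]\big|=1.
\]
Thus $\e^{\ii\ip{x^Au}Y}$ is a.s.\ a function of $q_\infty$. With
$v_x=x^Au/|x^Au|$, the law of $\ip{v_x}Y$ is therefore carried by at most
$\operatorname{Card}(Q)$ cosets of $(2\pi/|x^Au|)\Z$.

Now let $\eps\to0$, so that $x\to0$. The vector $v_x$ converges to a unit
vector $v$, which is supported by the coordinates of smallest index among
those with $u_i\ne0$. The mesh $2\pi/|x^Au|$ tends to infinity, so any bounded
interval eventually contains at most $\operatorname{Card}(Q)$ points of the
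support of $\ip{v_x}Y$. The support of $\ip vY$ then has at most
$\operatorname{Card}(Q)$ points, which contradicts \ref{H2}.
\end{proof}

\begin{proposition}\label{prop:fourier}
There are $\eps_0,\zeta>0$ with the following property. Let
$\eta\in(0,\infty]$, and let $\cK$ be a compact set disjoint from
$\Lambda^\perp$. There are $C,c$ such that, for all $n\in\Delta$ and all
$(\eta n/b_n)$-blind $G$ with $|G|\le1$,
\begin{equation}\label{eq:fourier}
\big|\E\big[G(\tau^n)\e^{\ii\ip\theta{F(\tau^n)}}\big]\big|\le
\begin{cases}
C\exp(-c|S_n\theta|^\zeta)&\text{if }|\theta|\le\eps_0,\\
C\exp(-cn)&\text{if }\theta\in\cK.
\end{cases}
\end{equation}
Moreover, $\Lambda^\perp$ is discrete.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Choose $M\ge2$ such that the diagonal entries
of $S_jS_k^{-1}$ lie in $[1/M,M]$ whenever $1\le k\le j\le2k$. By Lemma
\ref{lem:one}, there are $\omega>0$ and $k_1\ge k_0$ such that
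$\psi_j(\theta)\le1-2\omega$ whenever $j\ge k_1$ and
$M^{-2}\le|S_j\theta|\le M^2$. By \eqref{eq:h1}, there is $\eps\in(0,1/2)$,
depending on $\eta$, such that $\P(\h(\tau^j)>\eta n/b_n)\le\omega$ for all
$j\le2\eps n$. Lemmas \ref{lem:smooth} and \ref{lem:many} now show that, if
$k_1\le k\le\eps n$ and $M^{-1}\le|S_k\theta|\le M$, then
\begin{equation}\label{eq:scale}
\big|\E\big[G(\tau^n)\e^{\ii\ip\theta{F(\tau^n)}}\big]\big|
\le\E\big[(1-\omega)^{N_k}\big]\le C\e^{-cn/k}.
\end{equation}

Choose $\eps_0$ such that $|S_k\theta|<1$ for $k\le k_1$ and
$|\theta|\le\eps_0$. Choose $\zeta>0$ with $1/\zeta>\max_ia_i$. Given
$0<|\theta|\le\eps_0$, let $k$ be the least integer with $|S_k\theta|\ge1$.
Then $k>k_1$ and $|S_k\theta|\le M$. If $k\le\eps n$, Potter's bounds give
$|S_n\theta|\le C(n/k)^{1/\zeta}$, and \eqref{eq:scale} yields the first case
of \eqref{eq:fourier}. If $k>\eps n$, then
$|S_{\lfloor\eps n\rfloor}\theta|<1$. In this case $|S_n\theta|$ is bounded
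and there is nothing to prove.

Let $\theta_0\notin\Lambda^\perp$. There are two trees $\bs,\bs'$ with the
same state such that $\ip{\theta_0}{F(\bs)-F(\bs')}\notin2\pi\Z$. With
$j=|\bs|$, we get $\psi_j\le1-\omega'$ in a neighbourhood of $\theta_0$, for
some $\omega'>0$. For large $n$ we have $\eta n/b_n\ge j$. Lemmas
\ref{lem:smooth} and \ref{lem:many} then bound the left-hand side of
\eqref{eq:fourier} by $\E[(1-\omega')^{N'_j}]\le C\e^{-cn}$ in this
neighbourhood. The second case follows by compactness.

Finally, the first case with $\eta=\infty$ gives $\psi_n(\theta)\to0$ for
$0<|\theta|\le\eps_0$. Such a $\theta$ cannot belong to $\Lambda^\perp$, so
this group is discrete.
\end{proof}

\section{Local limit theorems}\label{sec:llt}

We add an aperiodicity assumption.
\begin{enumerate}[label=(H\arabic*),start=3,leftmargin=*]
\item\label{H3} We have $F(\bt)-F(\bt')\in\Lambda$ whenever $|\bt|=|\bt'|$.
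\end{enumerate}
It holds automatically for the constant label. It also holds when $f$ takes
values in $\Z^d$ and $\Lambda=\Z^d$. Under \ref{H3}, $F(\tau^n)$ is carried by
a single coset $\Lambda_n$ of $\Lambda$.

\subsection{A general local limit theorem}

\begin{thm}\label{thm:general}
Let $f$ be an admissible toll satisfying \ref{H1}--\ref{H3}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The vector $Y$ has a density $p$ of class $C^\infty$, and
$|\E[\e^{\ii\ip uY}]|\le C\exp(-c\max_i|u_i|^{1/a_i})$.
\item For every continuous function $g$ with compact support in $\Lambda$,
\begin{equation}\label{eq:llt}
\sup_{x\in\Lambda_n}\Big|\det(S_n)\,\E\big[g(F(\tau^n)-x)\big]
-m_\Lambda(g)\,p\big(S_n^{-1}(x-c_n)\big)\Big|\longrightarrow0.
\end{equation}
\item Suppose that $d=1$, $S_n=s_n$ and $\Lambda=\rho\Z$. Set
$P_n(x)=\P(F(\tau^n)=x)$ and $\nabla P_n(x)=P_n(x+\rho)-P_n(x)$. For every
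$r\in\N$,
\[
\sup_{x\in\Lambda_n}\Big|(s_n/\rho)^{r+1}\,\nabla^rP_n(x)
-p^{(r)}\big((x-c_n)/s_n\big)\Big|\longrightarrow0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $|u|$ large, let $x>0$ solve $|x^Au|=1$. Then $x$ is small, and
$1/x\ge\max_i|u_i|^{1/a_i}$. Apply \eqref{eq:scale} with $G=1$,
$\theta=S_n^{-1}u$ and $k=\lfloor xn\rfloor$, and let $n\to\infty$. This gives
$|\E[\e^{\ii\ip uY}]|\le C\e^{-c/x}$, and (i) follows.

Since $\Lambda^\perp$ is discrete, Section \ref{sec:groups} applies. We
decrease $\eps_0$ so that $\cD$ contains the ball of radius $\eps_0$. Let $g$
be band-limited, let $x\in\Lambda_n$, and set $y=S_n^{-1}(x-c_n)$. By
\eqref{eq:inv},
\begin{equation}\label{eq:invn}
\det(S_n)\,\E\big[g(F(\tau^n)-x)\big]=(2\pi)^{-d}\int_{S_n\cD}
\hat g(S_n^{-1}u)\,\E\big[\e^{\ii\ip u{Y_n}}\big]\,\e^{-\ii\ip uy}\,\dd u.
\end{equation}
By the second case of \eqref{eq:fourier}, the region $|S_n^{-1}u|\ge\eps_0$
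contributes at most $C\det(S_n)\e^{-cn}$, which tends to $0$. On the remaining
region, the first case bounds the integrand by $C\exp(-c|u|^\zeta)$. The
product of its first two factors converges pointwise to
$m_\Lambda(g)\E[\e^{\ii\ip uY}]$, and its last factor has modulus $1$.
Dominated convergence gives \eqref{eq:llt} for band-limited $g$, uniformly in
$x$. Since $p$ is bounded, the approximation from above and below in Section
\ref{sec:groups} gives (ii).

For (iii), take $g=\ind_{\{0\}}$ in \eqref{eq:invn}. Applying
$(s_n/\rho)^r\nabla^r$ multiplies the integrand by
$((s_n/\rho)(\e^{-\ii u\rho/s_n}-1))^r$. This factor is bounded by $|u|^r$ and
converges to $(-\ii u)^r$, so the same argument applies.
\end{proof}

Theorem \ref{thm:main} is the case $d=1$ with the constant label. For its part
(iii), approximate the indicator of an interval from above and below by
continuous functions.

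\subsection{Conditioning on the value of the functional}

\begin{thm}\label{thm:cond}
Assume \ref{H1}--\ref{H3}, that $\Lambda$ is discrete, and that $(T^n,Y_n)$
converges in distribution to $(\cT,Y)$. There is a weakly continuous family
$(\nu_y)_{y\in\R^d}$ of finite measures on $\T$ such that $(\cT,Y)$ has law
$\nu_y(\dd T)\,\dd y$. If $x_n\in\Lambda_n$, $S_n^{-1}(x_n-c_n)\to y$ and
$p(y)>0$, then the law of $T^n$ given $F(\tau^n)=x_n$ converges weakly to
$\nu_y/p(y)$.
\end{thm}

\begin{proof}
Fix $y\in\R^d$, and let $x_n\in\Lambda_n$ be such that
$y_n=S_n^{-1}(x_n-c_n)\to y$. Such a sequence exists for every $y$. Let
$K_\delta$ be the centered Gaussian density with covariance $\delta I$. Define
finite measures on $\T$ by
\[
\mu_n(G)=\frac{\det(S_n)}{m_\Lambda(\{0\})}\,
\E\big[G(T^n);\,F(\tau^n)=x_n\big],
\qquad
\mu_{n,\delta}(G)=\E\big[G(T^n)K_\delta(Y_n-y_n)\big].
\]
As $n\to\infty$, the measure $\mu_{n,\delta}$ converges weakly to
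$\nu_{y,\delta}$, where $\nu_{y,\delta}(G)=\E[G(\cT)K_\delta(Y-y)]$. The total
masses of $\mu_n$ and $\mu_{n,\delta}$ are at most $\|p\|_\infty+o(1)$, by
Theorem \ref{thm:general}.

Fix $\eta>0$ and set $H=\eta n/b_n$. Call two trees of size $n$ equivalent if
one is obtained from the other by successive state-preserving replacements of
fringe subtrees of height at most $H$. Such a replacement changes neither the
roots nor the sizes of the maximal fringe subtrees of height at most $H$.
Collapsing these subtrees thus gives the same measured tree for all members of
a class. After rescaling by $b_n/n$, equivalent trees are therefore within
distance $2\eta$ in $\T$.

Choose a representative $\bt^*$ in the class of each tree $\bt$. For
$\|G\|_{\mathrm{BL}}\le1$, the function $G^*(\bt)=G((b_n/n)\bt^*)$ is
$H$-blind, and $|G^*(\tau^n)-G(T^n)|\le2\eta$. Replacing $G(T^n)$ by
$G^*(\tau^n)$ changes each of $\mu_n(G)$ and $\mu_{n,\delta}(G)$ by at most
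$2\eta\|p\|_\infty+o(1)$. By Fourier inversion, the two new quantities are
\[
\int_{S_n\cD}\Phi_n(u)\,\dd u
\quad\text{and}\quad
\int_{\R^d}\e^{-\delta|u|^2/2}\,\Phi_n(u)\,\dd u,
\]
where $\Phi_n(u)=(2\pi)^{-d}\,\E[G^*(\tau^n)\e^{\ii\ip u{Y_n-y_n}}]$. In both
integrals the region $|S_n^{-1}u|\ge\eps_0$ contributes $o(1)$, uniformly in
$G$. This follows from \eqref{eq:fourier} for the first one and from the
Gaussian factor for the second. On the remaining region we use the first case
of \eqref{eq:fourier}. We obtain
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}d_{\mathrm{BL}}(\mu_n,\nu_{y,\delta})
\le4\eta\|p\|_\infty
+C_\eta\int_{\R^d}\big(1-\e^{-\delta|u|^2/2}\big)\e^{-c_\eta|u|^\zeta}\dd u.
\end{equation}

The right-hand side does not depend on $y$, and it tends to $0$ when
$\delta\to0$ and then $\eta\to0$. By the triangle inequality and completeness,
$\nu_{y,\delta}$ converges as $\delta\to0$, uniformly in $y$, to a measure
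$\nu_y$. By \eqref{eq:cauchy} again, $\mu_n$ converges to $\nu_y$. Each
$\nu_{y,\delta}$ is continuous in $y$, so $\nu_y$ is too. For $g$ continuous
with compact support, let $\delta\to0$ in
\[
\int g(y)\,\nu_{y,\delta}(G)\,\dd y=\E\big[G(\cT)\,(g*K_\delta)(Y)\big].
\]
This identifies the law of $(\cT,Y)$. Finally $\nu_y(1)=p(y)$, and the last
claim follows by dividing $\mu_n$ by its total mass.
\end{proof}

\section{Functionals of the mass and height}\label{sec:mh}

In this section the label is constant, so \ref{H3} holds.

\subsection{Powers of the mass and height}
We first check \ref{H2}.

\begin{lemma}\label{lem:nondeg}
Let $(\alpha_i,\beta_i)$, $1\le i\le d$, be distinct pairs such that
$\alpha_i+\beta_i(1-1/\gamma)=\sigma$ for a common $\sigma>1/\gamma$. For
$u\ne0$, the variable $\sum_iu_iZ(\alpha_i,\beta_i)$ is not a.s.\ constant.
\end{lemma}

\begin{proof}
Set $\phi(x,z)=\sum_iu_ix^{\alpha_i}z^{\beta_i}$ and
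$\mathcal Z(T)=\int_T\phi(\m(T_y),\h(T_y))\,\ell(\dd y)$. By
\cite[Theorem 1.1]{ADN} and scaling, this integral converges absolutely
$\bN$-a.e. Suppose that $\mathcal Z(\cT)=z_0$ a.s. By scaling,
\begin{equation}\label{eq:const}
\mathcal Z(T)=z_0\,\m(T)^a\quad\bN\text{-a.e.},
\qquad\text{where }a=\sigma+1-1/\gamma>1.
\end{equation}

We use the branching property at level $1$ and the Mecke formula for Poisson
measures. For $\bN$-a.e.\ $T$ with $\h(T)>1$, for $\mathcal L$-a.e.\ $y$ and
for $\bN$-a.e.\ $T'$, they show that \eqref{eq:const} holds for $T$, for $T'$
and for the tree obtained by grafting $T'$ on $T$ at $y$. Fix such a pair
$(T,y)$. Let $x_r$ and $z_r$ be the mass and height of the subtree of $T$
above the ancestor of $y$ at level $r$. Set $x=\m(T')$ and $z=\h(T')$. The
grafting changes the integrand on $T$ only along the ancestral line of $y$.
Hence, for $\bN$-a.e.\ $T'$,
\begin{equation}\label{eq:graft}
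z_0\big((\m(T)+x)^a-\m(T)^a-x^a\big)
=\int_0^1\Big(\phi\big(x_r+x,\,z_r\vee(1-r+z)\big)-\phi(x_r,z_r)\Big)\dd r.
\end{equation}

The exponents $\beta_i$ are distinct, so $\phi(1,\cdot)$ has finitely many
zeros in $(0,\infty)$. Since $\h(\cT)$ has unbounded support, there is a
compact interval $I\subset(0,\infty)$ that contains none of these zeros and
satisfies $\P(\h(\cT)\in I)>0$. We can therefore let $x\to\infty$ in
\eqref{eq:graft} along trees $T'$ with $z/x^{1-1/\gamma}\in I$. The right-hand
side equals $x^\sigma(\phi(1,z/x^{1-1/\gamma})+o(1))$, so it has exact order
$x^\sigma$. The left-hand side is $O(x^{a-1})=O(x^{\sigma-1/\gamma})$. This is
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mh}]
For a function $g$ on $(0,1]\times(0,\infty)$, set
\[
\mathcal A_n(g)=\frac{b_n}{n^2}\sum_{w\colon|\tau^n_w|>1}|\tau^n_w|\,
g\Big(\frac{|\tau^n_w|}n,\frac{b_n}n\h(\tau^n_w)\Big),
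\qquad
\mathcal A(g)=\int_\cT\m(\cT_y)\,g\big(\m(\cT_y),\h(\cT_y)\big)\,\ell(\dd y).
\]
We use two results of \cite{ADN}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $g$ extends to a bounded continuous function on $[0,1]\times\R_+$,
then $\mathcal A_n(g)\to\mathcal A(g)$ in distribution, and the means
converge. The convergence holds jointly with $T^n\to\cT$ and for finitely many
$g$ (Theorem 1.3, Corollary 1.4 and Lemma 4.8 there).
\item If $b_n/n^{1/\gamma}$ is bounded away from $0$ and $\infty$, then
$\E[\mathcal A_n(g_i)]\to\E[\mathcal A(g_i)]<\infty$ for
$g_i(x,z)=x^{\alpha_i-1}z^{\beta_i}$ (Theorem 1.1 there).
\end{enumerate}
Let $\vartheta$ be a continuous function with values in $[0,1]$ and compact
support in $(0,1]\times(0,\infty)$. In the setting of (b), we get
\[
\E[\mathcal A_n(g_i(1-\vartheta))]\longrightarrow
\E[\mathcal A(g_i(1-\vartheta))],
\]
and the limit tends to $0$ as $\vartheta$ increases to $1$. Applying (a) to
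$g_i\vartheta$, we deduce that
\begin{equation}\label{eq:joint}
\big(T^n,(\mathcal A_n(g_i))_{i\le d}\big)\longrightarrow
\big(\cT,(Z(\alpha_i,\beta_i))_{i\le d}\big)
\quad\text{in distribution.}
\end{equation}
If instead $\alpha_i\ge1$ and $\beta_i\ge0$ for all $i$, then \eqref{eq:joint}
follows from (a) and the tightness of $\h(T^n)$.

This proves \ref{H1}, with the stated scales and with
$a_i=\alpha_i+(1+\beta_i)(1-1/\gamma)>1$. Lemma \ref{lem:nondeg} gives
\ref{H2}, so Theorem \ref{thm:general} applies. The first assertion of the
theorem involves only $\cT$. To obtain it in all cases, take $\xi$ with
generating function $z+(1-z)^\gamma/\gamma$, for which $b_n$ can be chosen
proportional to $n^{1/\gamma}$.
\end{proof}

\subsection{Total path length and Wiener index}

\begin{lemma}\label{lem:swap}
If $f(\bt)=\phi(|\bt|)$, then $\Lambda$ contains $\phi(j+\lambda_0)-\phi(j)$
for all large $j\in\Delta$.
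\end{lemma}

\begin{proof}
Consider a tree whose root has $D$ children. The first child $v$ has $D$
children, the first of which carries a tree $\bs$. The second child of the
root carries a tree $\bs'$. The remaining children of $v$ and of the root are
leaves. Exchanging $\bs$ and $\bs'$ preserves the total size, and it changes
$F$ by $\phi(|\bs'|+D)-\phi(|\bs|+D)$. Since $\lambda_0$ divides $D$, for
large $j\in\Delta$ we can take $|\bs|=j-D$ and $|\bs'|=j-D+\lambda_0$.
\end{proof}

For $\phi=\log$, and for $\phi(j)=j^\alpha$ with $\alpha\notin\N$, the
iterated differences of high enough order are nonzero and tend to $0$. Hence
$\Lambda=\R$ in these cases.

\begin{proof}[Proof of Corollaries \ref{cor:LW} and \ref{cor:cond}]
For $L$, Lemma \ref{lem:swap} gives $\Lambda=\lambda_0\Z$. By
\eqref{eq:joint}, $b_nL(\tau^n)/n^2$ converges to $Z(1,0)$, jointly with the
tree. The results follow from Lemma \ref{lem:nondeg} and Theorems
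\ref{thm:general} and \ref{thm:cond}.

For $W$, set $m_w=(|\bt_w|-1)/\lambda_0\in\N$ and consider the functional
\[
F(\bt)=(F_1(\bt),F_2(\bt))=\sum_{w\in\bt}\Big(m_w,\binom{m_w}2\Big).
\]
By Lemma \ref{lem:swap}, its group contains $(1,m)$ for all large $m$, so it
equals $\Z^2$. By \eqref{eq:joint} and Lemma \ref{lem:nondeg}, assumptions
\ref{H1} and \ref{H2} hold with the scales $s_n=n^2/b_n$ and $ns_n$. Let
$\|\theta\|$ denote the distance from a real number $\theta$ to $2\pi\Z$. Let
$G$ be as in Proposition \ref{prop:fourier}. After decreasing $\zeta$ so that
$(ns_n)^\zeta=O(n)$, that proposition and periodicity give
\begin{equation}\label{eq:2d}
\big|\E\big[G(\tau^n)\e^{\ii\ip\theta{F(\tau^n)}}\big]\big|
\le C\exp\Big(-c\big(s_n\|\theta_1\|+ns_n\|\theta_2\|\big)^\zeta\Big),
\qquad\theta\in\R^2.
\end{equation}

Expanding \eqref{eq:W} for a tree of size $n$, we find
\[
W=n(n-1)+\lambda_0(n-2-\lambda_0)F_1-2\lambda_0^2F_2.
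\]
Since $n\equiv1\pmod{\lambda_0}$, the number $n-2-\lambda_0$ is coprime to
$\lambda_0$. The greatest common divisor of the last two coefficients is
therefore $\rho_n$, and $\rho_n$ divides $n-1$. For large $n$, we thus have
\[
W/\rho_n=n(n-1)/\rho_n+U F_1-V F_2,
\]
where the integers $U$ and $V$ are coprime, $1\le U\le n$ and
$1\le V\le2\lambda_0^2$.

Let $|\theta|\le\pi$. Write $\theta=2\pi l/V+r$ with $|r|\le\pi/V$ and with an
integer $l$ such that $|l|<V$. Then $\|V\theta\|=V|r|$. If $l=0$, we have
$ns_n\|V\theta\|\ge ns_n|\theta|$. If $l\ne0$, then $V$ does not divide $lU$,
so $\|U\theta\|\ge2\pi/V-U|r|$ and
\[
s_n\|U\theta\|+ns_n\|V\theta\|\ge s_n\big(\|U\theta\|+U|r|\big)\ge2\pi s_n/V.
\]
As $n=O(s_n)$, we have $s_n\ge c(ns_n|\theta|)^{1/2}$. In both cases,
\eqref{eq:2d} at the point $(U\theta,-V\theta)$ gives
\begin{equation}\label{eq:Wbound}
\big|\E\big[G(\tau^n)\e^{\ii\theta W(\tau^n)/\rho_n}\big]\big|
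\le C\exp\big(-c(ns_n|\theta|)^{\zeta/2}\big),\qquad|\theta|\le\pi.
\end{equation}

By \eqref{eq:joint}, $W(\tau^n)/(ns_n)$ converges to $Z(1,0)-Z(2,0)$, jointly
with the tree. By \eqref{eq:Wbound}, this limit has a density $p_W$ of class
$C^\infty$. The proofs of \eqref{eq:llt} and of Theorem \ref{thm:cond} use
only such a convergence and an integrable bound on the Fourier transform over
$\cD$. They therefore apply to the integer variable $W(\tau^n)/\rho_n$, with
scale $ns_n/\rho_n$, $\cD=[-\pi,\pi]$ and \eqref{eq:Wbound} in place of
\eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lc}]
For $\gamma=2$, the variable $Z(1,0)$ is a constant multiple of the area under
the normalized Brownian excursion. This area has support $[0,\infty)$, see
\cite{J07}. Let $p$ be its density. We first show that $p(x)\e^{6x^2}$ is
log-concave.

Let $B$ be a Brownian bridge. Its integral $X$ is centered Gaussian with
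variance $1/12$, and $B(t)=6t(1-t)X+B'(t)$ with $B'$ independent of $X$. Given
$\min B\ge-\delta$, the density of $X$ is proportional to
\[
\e^{-6x^2}\,\P\big(6t(1-t)x+B'(t)\ge-\delta\text{ for all }t\in[0,1]\big).
\]
The second factor is log-concave in $x$. This follows from Pr\'ekopa's theorem
\cite{Pr} for finitely many values of $t$, and then by a monotone limit. As
$\delta\to0$, the conditioned bridge converges in distribution to the
excursion \cite{DIM}. Log-concave densities that converge weakly to a density
converge to it a.e.\ \cite[Proposition 2]{CS}. Since $p$ is continuous, our
claim follows. Consequently $p_L>0$ and $(p_L')^2-p_Lp_L''>0$ on $(0,\infty)$.

Set $P_n(x)=\P(L(\tau^n)=x)$ and $s_n=n^2/b_n$. We have the identity
\[
P_n(x)^2-P_n(x-\lambda_0)P_n(x+\lambda_0)
=\nabla P_n(x)\,\nabla P_n(x-\lambda_0)-P_n(x)\,\nabla^2P_n(x-\lambda_0).
\]
By Theorem \ref{thm:general}(iii), the right-hand side multiplied by
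$(s_n/\lambda_0)^4$ equals $((p_L')^2-p_Lp_L'')(x/s_n)+o(1)$, uniformly in
$x$. For large $n$ this is positive on the range $\eps\le x/s_n\le1/\eps$, and
so is $P_n(x)$.
\end{proof}

\end{document}
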